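\documentclass[hidelinks,11pt]{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage{natbib}
\usepackage{hyperref}
\newcommand{\cR}{\mathcal{R}}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}

\begin{document}

\title{A Short Proof of the Single Factor Bound for\\ Multi-Product Personalized Pricing}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Gallego and Berbeglia showed that personalized pricing earns at most $1+\ln\rho$ times the profit of the best price along a positive vector, where $\rho$ measures the spread of the personalized prices relative to that vector. We prove their theorem, including tightness, from one sorting step and one integral. When the personalized sales are lined up from the most to the least expensive, they form a staircase that fits under a truncated hyperbola. The area under the hyperbola is the bound, and the market that fills this area attains it. No integral representation of the profit over price levels and no summation by parts is needed. The same argument covers constrained prices, finite price menus and a continuum of customer types.
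\end{abstract}

\section{Literature Review and Summary of Contributions}

The idea of reading the gains from price discrimination as an area under a demand curve dates from \citet{dupuit}. A single price collects one rectangle under the curve, and a schedule of prices collects a staircase. Much of the modern literature on personalized pricing asks how large the staircase can be compared with the best rectangle.

For one product, \citet{malueg} bound the ratio by the number of markets, \citet{bergemann} obtain a factor of two for concave profits with a common support, and \citet{elmachtoub} give tight bounds in terms of simple statistics of the valuations. For many products, \citet{GB} prove the tight bound $1+\ln\rho$ that is the subject of this note. They write the personalized profit as an integral, over price levels, of the sales made above each level, and then bound the integrand. The closest earlier result is Theorem~3.2 of \citet{BJ} on revenue-ordered assortments, which uses summation by parts followed by a comparison of the sum with an integral.\footnote{Comparisons and theorem numbers refer to the arXiv versions of both papers.}

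In this note we run through the units sold instead of the price levels. The profit is then an area by definition, so the step that rewrites it disappears, and the upper bound and the extremal market are described by the same function. The existing proofs are already short, so the saving is a modest one. The ingredients are also classical. Sorting sales and bounding the $k$th price by a multiple of $1/k$ is the harmonic sum argument of \citet{guruswami}. A weighted form of it appears in Theorem~3.3 of \citet{BJ}, where it gives a different bound, logarithmic in a ratio of sales volumes. The extremal market is the truncated equal-revenue market, which \citet{GB} also use. Our contribution is to cap the harmonic argument at the highest price and cut it off at the lowest, so that it yields the exact constant $1+\ln\rho$ and its tightness together.

\section{Single Factor versus Personalized Pricing}

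We work in the model of \citet{GB}. Products are indexed by $i\in N=\{1,\dots,n\}$ and customer types by $j\in M=\{1,\dots,m\}$. Type $j$ has probability $\theta_j>0$ and demands $d_{ij}(p)\ge0$ units of product $i$ at the price vector $p$. It generates the profit $R_j(p):=\sum_i p_id_{ij}(p)$, which is maximized over $p\ge 0$ at $\bar p^j=(\bar p_{ij})_{i\in N}$. Put $R(p):=\sum_j\theta_jR_j(p)$ and fix a positive vector $f$, the \emph{factor}. The personalized profit and the single factor profit are
\[
\bar\cR:=\sum_{j\in M}\theta_jR_j(\bar p^j)\qquad\text{and}\qquad \cR^f:=\sup_{q>0}R(qf)\le\bar\cR .
\]

\noindent{\bf Assumption 0 (A0)}: $0<\bar p_{ij}<\infty$ for all $i\in N$ and $j\in M$.

\medskip
Measured in units of $f$, the personalized sale of product $i$ to type $j$ has price and volume
\[
v_{ij}:=\bar p_{ij}/f_i\qquad\text{and}\qquad w_{ij}:=\theta_jf_id_{ij}(\bar p^j),
\]
so $\bar\cR=\sum_{i,j}v_{ij}w_{ij}$. Let $q_{\min}$ and $q_{\max}$ be the smallest and the largest $v_{ij}$, and let $\rho:=q_{\max}/q_{\min}$. The volume sold at personalized prices of at least $q$, and the volume sold at the common price vector $qf$, are
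\[
G(q):=\sum_{(i,j):\,v_{ij}\ge q}w_{ij}\qquad\text{and}\qquad H(q):=\sum_{i,j}\theta_jf_id_{ij}(qf).
\]

\noindent{\bf Assumption 1 (A1)}: $G(q)\le H(q)$ for every $q\ge0$.

\medskip
The main result is Theorem~1 of \citet{GB}, with the meaning of tightness spelled out.

\begin{thm}\label{thm:main}
Under A0 and A1, $\bar\cR\le\beta\cR^f$ with $\beta:=1+\ln\rho$. The bound is tight for every $\rho\ge1$: it is attained with a continuum of types and approached with finitely many.
\end{thm}

\begin{proof}
Give each pair $(i,j)$ an interval of length $w_{ij}$, open on the left. Lay these intervals end to end in decreasing order of $v_{ij}$, so that they tile an interval $(0,W]$, and set $v(x):=v_{ij}$ on the interval of $(i,j)$. All of $(0,x]$ is sold at prices of at least $v(x)$, so $x\le G(v(x))\le H(v(x))$. Since $qH(q)=R(qf)$,
\begin{equation}\label{eq:fit}
x\,v(x)\le\cR^f\qquad\text{for all }x\in(0,W].
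\end{equation}
Because $q_{\min}\le v(x)\le q_{\max}$, this gives $W\le\cR^f/q_{\min}$ and
\begin{equation}\label{eq:area}
\bar\cR=\int_0^Wv(x)\,dx\;\le\;\int_0^{\cR^f/q_{\min}}\min\Big(q_{\max},\frac{\cR^f}{x}\Big)\,dx=\cR^f+\cR^f\ln\rho ,
\end{equation}
where the two terms come from the two sides of $x=\cR^f/q_{\max}$.

For tightness, let the integrand be the market. Take one product and $f=1$. The type $x$ is uniform on $(0,1]$ and buys one unit if the price is at most $u(x):=\min(\rho,1/x)$, and nothing otherwise. Its optimal price is $u(x)$, so A0 holds, $G=H$, $q_{\min}=1$ and $q_{\max}=\rho$. A price $q$ sells only to types $x\le1/q$, and the price $1$ sells to all, so $\cR^f=1$. Thus $\bar\cR=\int_0^1u(x)\,dx=\beta\cR^f$, this being the integral in \eqref{eq:area}. If instead $x$ is uniform on $\{1/m,2/m,\dots,1\}$ with $m\ge\rho$, the only change is that $\bar\cR$ becomes a Riemann sum for this integral, and it tends to $\beta$ as $m\to\infty$.
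\end{proof}

Figure~\ref{fig:area} shows the whole argument. It also shows why a limit is needed in the finite model: when $\rho>1$ and $\cR^f>0$, finitely many steps cannot fill the region under the hyperbola.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[x=4.5cm,y=0.9cm]
\draw[fill=gray!25] (0,0) rectangle (0.4,4);
\draw[fill=gray!25] (0.4,0) rectangle (0.8,2.5);
\draw[fill=gray!25] (0.8,0) rectangle (1.2,1.5);
\draw[fill=gray!25] (1.2,0) rectangle (1.65,1);
\draw[very thick] (0,4) -- (0.5,4);
\draw[very thick,domain=0.5:2,samples=60] plot (\x,{2/\x});
\draw[very thick] (2,1) -- (2,0);
\draw[dashed] (0.5,4) -- (0.5,0);
\draw[dotted] (0,1) -- (2,1);
\draw[->] (0,0) -- (2.25,0) node[right] {$x$};
\draw[->] (0,0) -- (0,4.6);
\node[left] at (0,4) {$q_{\max}$};
\node[left] at (0,1) {$q_{\min}$};
\node[below] at (0.5,0) {$\cR^f/q_{\max}$};
\node[below] at (1.65,0) {$W$};
\node[below] at (2,0) {$\cR^f/q_{\min}$};
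\node at (1.2,2.3) {$\cR^f/x$};
\end{tikzpicture}
\caption{The shaded staircase has area $\bar\cR$. The region under the heavy line has area $\cR^f$ to the left of the dashed line and $\cR^f\ln\rho$ to its right.}
\label{fig:area}
\end{figure}

\begin{cor}\label{cor:constrained}
Let $0<q_{\min}\le q_{\max}$ be given in advance, and restrict every price $p_i$ to $[q_{\min}f_i,q_{\max}f_i]$. Define $\bar p^j$, $\bar\cR$ and $\cR^f$ subject to this restriction. If $G\le H$ on $[q_{\min},q_{\max}]$, then $\bar\cR\le(1+\ln(q_{\max}/q_{\min}))\,\cR^f$.
\end{cor}

\begin{proof}
Inequality \eqref{eq:fit} uses A1 and $R(qf)\le\cR^f$ only at the points $q=v_{ij}$, which are feasible. Inequality \eqref{eq:area} needs only that these points lie in $[q_{\min},q_{\max}]$.
\end{proof}

In practice A1 is checked through the following conditions, also due to \citet{GB}. A short proof is in the Appendix.

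\begin{prop}\label{prop:suff}
A1 holds if every type $j$ satisfies:
\begin{itemize}
\item[P1] each $d_{ij}(p)$ is nondecreasing in $p_k$ for $k\ne i$;
\item[P2] $\sum_i f_id_{ij}(p)$ is nonincreasing in every price.
\end{itemize}
\end{prop}

\section{Applications}

We now apply the staircase to three variants of the theorem. The first two are stated without detailed proof in \citet{GB}.

\subsection{Finite Price Menus}

Suppose that every $p_i/f_i$ must be chosen from a menu $q_1>\dots>q_K>0$, and define $\bar p^j$, $\bar\cR$ and $\cR^f$ accordingly. Set $q_{K+1}:=0$ and $1/q_0:=0$.

\begin{cor}
Under A1, $\bar\cR\le\beta_K\cR^f$ with $\beta_K:=\sum_{k=1}^K(1-q_{k+1}/q_k)$. Equality is possible for any number of types.
\end{cor}

\begin{proof}
By \eqref{eq:fit}, $W\le\cR^f/q_K$, and $v(x)$ is a menu price not exceeding $\cR^f/x$. Hence $v(x)\le q_k$ when $\cR^f/q_{k-1}<x\le\cR^f/q_k$, and
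\[
\bar\cR\le\cR^f\sum_{k=1}^Kq_k\Big(\frac1{q_k}-\frac1{q_{k-1}}\Big)=\beta_K\cR^f .
\]
For equality, take $K$ products, $f=(1,\dots,1)$ and identical types. Let the demand for product $k$ be $1/q_k-1/q_{k-1}$ if $p_k\le q_k$, and zero otherwise. The optimal price of product $k$ is $q_k$, so $G=H$ and $\bar\cR=\beta_K$. The uniform price $q_k$ sells the volume $1/q_k$, so $\cR^f=1$.
\end{proof}

\subsection{A Continuum of Types}

Let the types follow any probability distribution, with sums over $j$ replaced by integrals. Assume A1 and $0<q_{\min}\le v_{ij}\le q_{\max}<\infty$. We may suppose that $\cR^f$ is finite, and then so is the total volume $W=G(q_{\min})\le\cR^f/q_{\min}$.

Round each $v_{ij}$ down to the grid $q_{\min}+\epsilon\mathbb Z$ and pool the sales with the same rounded price. This leaves finitely many steps with heights in $[q_{\min},q_{\max}]$, does not increase $G$, and removes an area of at most $\epsilon W$. So \eqref{eq:fit} and \eqref{eq:area} give $\bar\cR-\epsilon W\le\beta\cR^f$. Letting $\epsilon\to0$ proves the bound of Theorem~\ref{thm:main} in this setting too.

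\subsection{Price Spread versus Volume Spread}

Stopping the second integral in \eqref{eq:area} at $W$ gives a little more.

\begin{cor}
If A0 and A1 hold and $\bar\cR>0$, then $\bar\cR\le\big(1+\ln(q_{\max}W/\cR^f)\big)\cR^f$.
\end{cor}

\begin{proof}
Theorem~\ref{thm:main} gives $\cR^f>0$, and $\cR^f\le\bar\cR\le q_{\max}W$ gives $W\ge\cR^f/q_{\max}$. The right-hand side therefore equals $\int_0^W\min(q_{\max},\cR^f/x)\,dx$, which is at least $\bar\cR$ by \eqref{eq:fit}.
\end{proof}

The argument of the logarithm is at most $\rho$, because $q_{\min}W\le\cR^f$. When $G(q_{\max})>0$ it is also at most $W/G(q_{\max})$, because $q_{\max}G(q_{\max})\le\cR^f$. One integral thus yields the pricing analogues of both logarithmic guarantees of \citet{BJ}. For one product, a relation of this kind underlies the Lambert-$W$ bound of \citet{elmachtoub}.

\section{Conclusions and Future Research}

The single factor bound says that a staircase fits under a hyperbola, and it is tight because a market can fill the region below that hyperbola. The demand model enters only through \eqref{eq:fit}. It would be interesting to know which demand families force the staircase to leave a fixed share of the region empty, since these families admit better constants.

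\section{Appendix}

\begin{proof}[Proof of Proposition~\ref{prop:suff}]
As in \citet{GB}, we pass through a componentwise maximum of price vectors. The order of the inequalities follows the assortment argument in the proof of Theorem~3.1 of \citet{BJ}, and it needs P1 only once.

Fix $j$ and $q$, and let $S:=\{i:v_{ij}\ge q\}$ and $z:=\max(\bar p^j,qf)$. Going from $\bar p^j$ to $z$ raises only prices outside $S$, and $z\ge qf$. By P1, the nonnegativity of demand, and P2, in that order,
\[
\sum_{i\in S}f_id_{ij}(\bar p^j)\le\sum_{i\in S}f_id_{ij}(z)\le\sum_{i\in N}f_id_{ij}(z)\le\sum_{i\in N}f_id_{ij}(qf).
\]
Averaging over the types gives $G(q)\le H(q)$.
\end{proof}

\end{document}
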